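\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{Fractal Limits of the Number Walls of Automatic Sequences}
\author{Claude}
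\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soffer Aranov and Robertson showed that the number wall of the $p$-Cantor sequence over $\F_p$ gives rise to a fractal of Hausdorff dimension $\log((p^2+1)/2)/\log p$. This paper extends their theorem in two ways.

First, the rescaled number wall of \textit{every} automatic sequence, in any base and over any integral domain, is shown to converge to a dilation invariant set.

Secondly, the dimension of this set is studied. It is computed exactly for the binomial series, and the values obtained are dense in $[1,2]$. The $p$-Cantor value is proved to be the minimum over all quadratic series in odd characteristic $p$ whose radicand is irreducible or has degree two. For an arbitrary quadratic series the dimension is at least $\log((p^2+4)/5)/\log p$, and it can equal $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
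\tableofcontents

\section{Introduction}
The following notation is fixed for the whole paper:
\begin{itemize}
\item $p$ is a prime and $\F_q$ is a finite field of characteristic $p$,
\item $\mathcal{R}$ is any integral domain and $\K$ is its field of fractions,
\item $\N=\{0,1,2,\dots\}$ and $\cQ=[0,\infty)^2$,
\item distances in $\R^2$ are taken in the supremum norm, and squares are parallel to the axes.
\end{itemize}

\subsection{Motivation}\hfill\\
Let $\mathbf{S}=(s_i)_{i\ge0}$ be a sequence over $\mathcal R$, extended by $s_i=0$ for $i<0$, and identify it with the series $f=\sum s_ix^i$. Its \textbf{number wall} is the array of Toeplitz determinants
\[\Delta_f(m,n)=\det(s_{n+i-j})_{1\le i,j\le m},\qquad (m,n)\in\N^2,\]
where $\Delta_f(0,n)=1$. In the indexing of \cite{SR}, this is the entry in row $m-1$ and column $n$. The \textbf{support} of the wall is
\[\Supp(f)=\{(m,n)\in\N^2:\Delta_f(m,n)\neq0\}.\]
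The holes in the support record the good rational approximations to $f$. For this reason, number walls have been used in the study of the $t$-adic Littlewood conjecture \cite{ANL,GR} and of escape of mass \cite{NSS,SR2}.

Suppose that $\mathbf S$ is $k$-automatic. Soffer Aranov and Robertson \cite{SR} attach a fractal to $\mathbf S$ as follows. Replace $s_i$ by $0$ for $i\ge k^r$, and take rows and columns $0,\dots,k^r-1$ of the resulting wall. Draw these in the unit square, with a box of side $k^{-r}$ for each nonzero entry, and call the union of the boxes $\mathcal J_r$. Their fractal is $\mathcal F=\bigcap_r\mathcal J_r$. They analyse it for the $p$-Cantor sequence, whose series is $(1+x^2)^{-1/2}\in\F_p[[x]]$.

\begin{theorem}[{\cite[Main Result 2]{SR}}]\label{thm:SR}
For odd $p$, the fractal of the $p$-Cantor sequence over $\F_p$ has Hausdorff dimension
\[d_p:=\frac{\log\left((p^2+1)/2\right)}{\log p}.\]
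\end{theorem}

The proof in \cite{SR} rests on an explicit two-dimensional morphism that generates the support. Automatic descriptions of number walls are also known for the Thue--Morse sequence \cite{APWW,NSS}, the Cantor sequence \cite{WW} and certain paperfolding sequences \cite{ANL,GR}, each over particular finite fields. Garrett and Robertson \cite[Conjecture 5.1]{GR} conjectured that the wall of an automatic sequence over a finite field is always automatic, and automatic arrays have a well developed theory of limit sets \cite{BvH}.

\subsection{Overview of Main Results}\hfill\\
Theorem \ref{thm:SR} raises two questions. Do the pictures $\mathcal J_r$ settle down for a general automatic sequence? If so, which dimensions occur, and where does $d_p$ lie among them? The first question is answered completely in Subsection \ref{sub:1}, and the second is the subject of Subsections \ref{sub:2} and \ref{sub:3}. None of the proofs assumes or establishes that a number wall is automatic.

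\subsection{Main Result 1: The Fractal of an Arbitrary Automatic Sequence}\label{sub:1}\hfill\\
An intersection reflects the eventual shape of the sets $\mathcal J_r$ when they decrease, as they do for the $p$-Cantor sequence. In general, it is replaced here by a limit. Sets $X_r$ \textbf{converge} to $X$ if every point of $X$ is a limit of points $y_r\in X_r$, and every accumulation point of a sequence $y_r\in X_r$ lies in $X$.

\begin{theorem}[\textbf{Main Result 1}]\label{thm:limit}
Let $k\ge2$ and let $f\ne0$ be the series of a $k$-automatic sequence over an integral domain. There exist an integer $T\ge1$ and a closed set $\cL(f)\subseteq\cQ$ with the following properties.
\begin{enumerate}
\item The sets $k^{-Tr}\Supp(f)$ converge to $\cL(f)$ as $r\to\infty$. In particular, $k^T\cL(f)=\cL(f)$.
\item The sets $\mathcal J_{Tr}$ converge inside $(0,1)^2$, and their limit agrees with $\cL(f)$ where $m+n<1$.
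\item Each component of $\cQ\setminus\cL(f)$ is an open square or an open quadrant.
\end{enumerate}
\end{theorem}

By part (1), every subsequential limit of $\lambda^{-1}\Supp(f)$ as $\lambda\to\infty$ is a dilate of $\cL(f)$. Hence $\dim_H\cL(f)$ depends only on $f$. It lies in $[1,2]$, because $\cL(f)$ contains the axis $m=0$. For the $p$-Cantor sequence, the sets $\mathcal J_r$ decrease and are unaffected by the truncation \cite{SR}. In that case, $\cL(f)\cap[0,1]^2$ and $\mathcal F$ therefore agree outside countably many lines.

\subsection{Main Result 2: An Exact Formula for Binomial Series}\label{sub:2}\hfill\\
If $\alpha$ is rational with denominator prime to $p$, then $(1+x)^\alpha\in\F_p[[x]]$ is algebraic. Algebraic series over $\F_q$ are $p$-automatic by Christol's theorem \cite[Chapter 12]{AS}.

\begin{theorem}[\textbf{Main Result 2}]\label{thm:binomial}
Let $\alpha\in\mathbb Q\setminus\Z$ have denominator prime to $p$, and let $b_1,\dots,b_T$ be the digits in one period of its $p$-adic expansion. Then, over $\F_p$,
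\[\dim_H\cL\big((1+x)^\alpha\big)=\frac1T\sum_{i=1}^T\frac{\log\big(p+2b_i(p-1-b_i)\big)}{\log p}.\]
\end{theorem}

Every digit of $-1/2$ is $(p-1)/2$, and the substitution $x\mapsto x^2$ only dilates the fractal (Lemma \ref{lem:invariance}). Theorem \ref{thm:SR} is thus a special case. Mixing the digits $0$ and $(p-1)/2$ gives a dense subset of $[1,d_p]$. As $d_p\to2$ when $p\to\infty$, the dimensions arising from automatic sequences are dense in $[1,2]$.

\subsection{Main Result 3: The Minimality of the $p$-Cantor Fractal}\label{sub:3}\hfill\\
Let $p$ be odd and let $f\in\F_q[[x]]$ have degree two over $\F_q(x)$. Then $\F_q(x,f)=\F_q(x,\sqrt D)$ for a unique squarefree polynomial $D$ with $D(0)=1$, called the \textbf{radicand} of $f$. The $p$-Cantor sequence has radicand $1+x^2$.

\begin{theorem}[\textbf{Main Result 3}]\label{thm:quadratic}
Let $p$ be odd and let $f\in\F_q[[x]]$ be a quadratic irrational with radicand $D$. Then $p^{-r}\Supp(f)$ converges to $\cL(f)$, this set depends only on $D$, and the following hold.
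\begin{enumerate}
\item If $D$ is irreducible over $\F_q$, of any degree, or if $\deg D=2$, then
\[\dim_H\cL(f)\ge d_p.\]
Equality holds for $D=1+x$ and for $D=1+x^2$.
\item For every $D$,
\[\dim_H\cL(f)\ge\frac{\log\left((p^2+4)/5\right)}{\log p}.\]
\item For every odd $p$, there is a radicand over $\F_p$ for which $\cL(f)$ has nonempty interior, and so has dimension $2$. For $p\ge5$, one such radicand is $1+2x+9x^2$.
\end{enumerate}
\end{theorem}

By part (2), the largest codimension $2-\dim_H\cL(f)$ of a quadratic series has order exactly $1/\log p$, uniformly in $q$ and $D$. However, part (2) falls short of $d_p$, and it gives no information when $p=3$. The following statement is not proved here for reducible $D$ of degree at least three.

\begin{conjecture}
Every quadratic irrational $f\in\F_q[[x]]$ in odd characteristic has $\dim_H\cL(f)\ge d_p$.
\end{conjecture}

\subsection*{Structure of the Paper}\hfill\\
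Section \ref{sec:depth} expresses the distance to the support in terms of rational approximation, and all later sections use it. Sections \ref{sec:limit} and \ref{sec:binomial} prove Theorems \ref{thm:limit} and \ref{thm:binomial}. Section \ref{sec:lemmata} bounds the size and the spacing of the holes for a quadratic series, and Section \ref{sec:quadratic} deduces Theorem \ref{thm:quadratic}.

\section{The Essentials of Number Walls}\label{sec:depth}
This section recasts the classical block structure of the Pad\'e table \cite{Gra}, which appears in \cite{SR} as the Square Window Theorem. Let $f\in\K[[x]]$ and let $v$ denote the order of vanishing at $x=0$, with $v(0)=\infty$ and $\deg0=-\infty$.

\subsection{The Depth Function}\hfill
\begin{definition}
A \textbf{pair} is a nonzero element $(Q,P)$ of $\K[x]^2$. For $(m,n)\in\cQ$, let
\begin{equation}\label{eq:d}
d_{Q,P}(m,n)=\min(m-\deg Q,\ n-\deg P)+\min(0,\ v(Qf-P)-m-n).
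\end{equation}
The \textbf{depth function} of $f$ is $\delta_f=\max(0,\ \sup d_{Q,P})$, where the supremum is over all pairs.
\end{definition}

With $\mu=\deg Q$, $\nu=\deg P$ and $N=v(Qf-P)$, one has
\begin{equation}\label{eq:four}
d_{Q,P}(m,n)=\min(m-\mu,\ n-\nu,\ N-\nu-m,\ N-\mu-n).
\end{equation}
Hence $d_{Q,P}$ and $\delta_f$ are $1$-Lipschitz. The function $d_{Q,P}$ is positive exactly on the \textbf{window} $(\mu,N-\nu)\times(\nu,N-\mu)$. By \eqref{eq:d}, removing a common factor of $Q$ and $P$ does not decrease $d_{Q,P}$.

\begin{lemma}\label{lem:depth}\hfill
\begin{enumerate}
\item If $QP'\ne Q'P$, then $d_{Q,P}+d_{Q',P'}\le0$.
\item For all $y\in\cQ$, one has $\delta_f(y)\le\dist(y,\Supp(f))\le\delta_f(y)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the two minima in \eqref{eq:d}, and let $e_1',e_2'$ be those for $(Q',P')$. The nonzero polynomial $QP'-Q'P=Q'(Qf-P)-Q(Q'f-P')$ has degree at most $m+n-e_1-e_1'$ and order at least $m+n+e_2+e_2'$. This proves (1).

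Let $(m,n)\in\N^2$. A kernel vector of the Toeplitz matrix is a polynomial $Q$ of degree less than $m$ such that the coefficients of $x^n,\dots,x^{m+n-1}$ in $Qf$ vanish. So $\Delta_f(m,n)=0$ if and only if some pair satisfies
\[\deg Q<m,\qquad \deg P<n,\qquad v(Qf-P)\ge m+n.\]
Such a pair has $d_{Q,P}(m,n)>0$. Conversely, a pair with $d_{Q,P}(m,n)>0$ satisfies these conditions after multiplication by $x^{-e_2}$. Therefore $\Supp(f)$ is the set of zeros of $\delta_f$ in $\N^2$, which gives the first inequality in (2).

If $\delta_f(y)=0$, then the coordinatewise integer part $\lfloor y\rfloor$ lies in no window, because windows are open and have integer vertices. Thus $\lfloor y\rfloor\in\Supp(f)$. If $\delta_f(y)>0$, then $y$ lies in the window of a coprime pair. On the boundary of this window $\delta_f$ vanishes: multiples of the pair have no larger value of $d$, and all other pairs are covered by (1). The boundary is within $\delta_f(y)$ of $y$, and (2) follows.
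\end{proof}

Consequently, if $\lambda_r\to\infty$ and the functions $\lambda_r^{-1}\delta_{f_r}(\lambda_ry)$ converge pointwise on $\cQ$, then the sets $\lambda_r^{-1}\Supp(f_r)$ converge to the zero set of the limit. This is used below without further comment.

\subsection{Two Transformations of the Series}\hfill
\begin{lemma}\label{lem:invariance}\hfill
\begin{enumerate}
\item For all $y\in\cQ$, one has $\delta_{f(x^2)}(2y)=2\delta_f(y)$.
\item If $f,g\in\K[[x]]$ generate the same quadratic extension of $\K(x)$, then $\delta_f-\delta_g$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
For the series $f(x^2)$, the function $d$ does not decrease when a pair is replaced by its even part, or by its odd part divided by $x$. One of these is nonzero. It therefore suffices to use the pairs $(Q(x^2),P(x^2))$, which gives (1).

For (2), there are polynomials with $Cg=Af+B$ and $C'/g=A'/f+B'$, where $ACA'C'\ne0$. Then
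\[CQg-(AP+BQ)=A(Qf-P),\qquad (A'Q+B'P)g-C'P=\frac{A'g}{f}(Qf-P).\]
The pairs $(CQ,AP+BQ)$ show that $\delta_g\ge\delta_f-O(1)$ where $n\ge m$. The pairs $(A'Q+B'P,C'P)$ show the same where $m\ge n$. Exchanging $f$ and $g$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}
By Cobham's theorem \cite[Theorem 6.3.2]{AS}, the sequence is the image under a map $\tau:\Sigma\to\K$ of a fixed point of a uniform $k$-morphism $\phi$ on a finite alphabet $\Sigma$. The plan is to treat the blocks of length $k^r$ as indeterminates. Two independent approximations are built from these indeterminates, and they control the depth function for all large $r$ in an arithmetic progression at once.

\subsection{Algebraic Relations Between Blocks}\hfill\\
Let $\cP$ be the polynomial ring over $\K$ in a variable $w$ and in variables $Y_{\psi,\sigma}$, where $\sigma\in\Sigma$ and $\psi$ runs over the finitely many maps $\Sigma\to\tau(\Sigma)$. For $r\in\N$, define a $\K$-algebra homomorphism $\theta_r:\cP\to\K[x]$ by
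\[\theta_r(w)=x^{k^r},\qquad\theta_r(Y_{\psi,\sigma})=\sum_{0\le i<k^r}\psi\big(\phi^r(\sigma)_i\big)x^i.\]

\begin{lemma}\label{lem:periodic}
For every $\Phi\in\cP$, the set $\{r\in\N:\theta_r(\Phi)=0\}$ is eventually periodic.
\end{lemma}
\begin{proof}
Extend $\theta_r$ to $\cP[x]$ by fixing $x$. For $0\le i<k$, let $\psi_i(\sigma)=\psi(\phi(\sigma)_i)$. Then
\[\theta_{r+1}(w)(x)=\theta_r(w)(x^k),\qquad\theta_{r+1}(Y_{\psi,\sigma})(x)=\sum_{i<k}x^i\,\theta_r(Y_{\psi_i,\sigma})(x^k).\]
Given $\Psi\in\cP[x]$, substitute $\sum_ix^iY_{\psi_i,\sigma}$ for each $Y_{\psi,\sigma}$, and write the result as $\sum_{i<k}x^i(\Lambda_i\Psi)(x^k)$ with $\Lambda_i\Psi\in\cP[x]$. This gives
\begin{equation}\label{eq:cartier}
\theta_{r+1}(\Psi)(x)=\sum_{i<k}x^i\,\theta_r(\Lambda_i\Psi)(x^k),
\end{equation}
where the $k$ summands have no monomial in common. Let $e$ be at least the total degree of $\Phi$. Let $V$ be the space of polynomials of degree at most $e$ in $x$ and of total degree at most $e$ in the other variables. The substitution raises the degree in $x$ to at most $ke$. Hence each $\Lambda_i$ maps $V$ to itself, and its matrix in the monomial basis has integer entries.

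\textbf{Case 1:} $\K$ has characteristic $p>0$. Let $V'\subseteq V$ consist of the polynomials whose coefficients lie in the $\F_p$-span of the coefficients of $\Phi$. This set is finite and is preserved by each $\Lambda_i$. By \eqref{eq:cartier}, $V'\cap\ker\theta_{r+1}$ is obtained from $V'\cap\ker\theta_r$ by a rule independent of $r$. These subsets of $V'$ are therefore eventually periodic in $r$.

\textbf{Case 2:} $\K$ has characteristic $0$. Only finitely many elements of $\K$ are involved, so one may assume that $\K=\mathbb C$. Let $H_r(\Psi)$ be the sum of the squared moduli of the coefficients of $\theta_r(\Psi)$. This is a Hermitian form on $V$, and \eqref{eq:cartier} gives $H_{r+1}=\sum_iH_r\circ\Lambda_i$. So $(H_r(\Phi))_r$ is a linear recurrence sequence. The zero set of such a sequence in characteristic $0$ is eventually periodic by the Skolem--Mahler--Lech theorem \cite{Lec}.
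\end{proof}

\begin{corollary}\label{cor:progression}
There is an infinite arithmetic progression $\cA\subseteq\N$ with the following property. If $\theta_r(\Phi)=0$ for infinitely many $r\in\cA$, then $\theta_r(\Phi)=0$ for all large $r\in\cA$.
\end{corollary}
\begin{proof}
For each progression $\cA$, let $I_\cA$ be the ideal of those $\Phi$ with $\theta_r(\Phi)=0$ for all large $r\in\cA$. As $\cP$ is Noetherian, $\cA$ can be chosen so that $I_\cA$ is maximal in this family. If $\theta_r(\Phi)=0$ for infinitely many $r\in\cA$, then by Lemma \ref{lem:periodic} this holds on a progression $\cA'\subseteq\cA$. Since $I_{\cA'}\supseteq I_\cA$, one has $\Phi\in I_{\cA'}=I_\cA$.
\end{proof}

Fix such an $\cA$, with common difference $T$. The ideal $I_\cA$ is then prime and meets $\K[w]$ only in $0$. So $B=\cP/I_\cA$ is an integral domain containing $\K[w]$. For $b\in B$, write $\theta_r(b)$ for the image of any lift of $b$. Two lifts give the same value for all large $r\in\cA$, and this value is eventually nonzero if $b\ne0$.

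\subsection{Two Independent Approximations}\hfill\\
The next proof combines a dimension count in the style of Thue and Siegel with successive minima, as in the parametric geometry of numbers over function fields \cite{RW}. The \textbf{oscillation} of a bounded sequence is its upper limit minus its lower limit.

\begin{proposition}\label{prop:osc}
For every $0<\varepsilon<1/2$, there is a constant $C$ with the following property. Let $u$ be a finite or infinite word over $\Sigma$, let $f_r$ be the series with coefficients $\tau(\phi^r(u))$, and let $(m,n)\in\N^2$. Then the oscillation of $k^{-r}\delta_{f_r}(k^rm,k^rn)$ along $r\in\cA$ is at most $4\varepsilon(m+n)+C$.
\end{proposition}
\begin{proof}
\textbf{The modules.} Let $B_e\subseteq B$ be the $\K[w]$-module generated by the monomials of degree at most $e$ in the variables $Y_{\psi,\sigma}$. It is finitely generated and torsion free, and hence free. Its rank is positive, nondecreasing in $e$, and bounded by a polynomial in $e$. So there is an $e$ for which the ranks $\rho$ of $B_e$ and $\rho'$ of $B_{e+1}$ satisfy
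\[0\le\eta:=1-\rho/\rho'\le\varepsilon.\]
Fix a basis of each of these two modules, and let $\deg_w$ denote the largest degree of a coordinate in the relevant basis. Let $c$ bound the total degrees of fixed lifts of the basis elements. For $b$ in either module and all large $r\in\cA$,
\begin{equation}\label{eq:degree}
\deg\theta_r(b)\le k^r(\deg_wb+c).
\end{equation}
The constant $c$ does not depend on $u$, $m$ or $n$.

Let $F=\sum_jY_{\tau,u_j}w^j\in B_1$, where $j$ runs over the positions of $u$ that are less than $m+n$. Then $\theta_r(F)\equiv f_r$ modulo $x^{k^r(m+n)}$. For $j\in\Z$, let $M(j)$ be the $\K$-space of all $(Q,P)\in B_e\times B_{e+1}$ such that
\[\deg_wQ<m+j,\qquad\deg_wP<n+j,\qquad QF-P\in w^{m+n}B_{e+1}.\]
The last requirement consists of $\rho'(m+n)$ linear conditions. Hence
\begin{equation}\label{eq:lower}
\dim_\K M(j)\ge(\rho+\rho')j-(\rho'-\rho)m.
\end{equation}

\textbf{The two minima.} Let $j_1$ be least with $M(j_1)\ne0$. Let $j_2$ be least such that $M(j_2)$ contains two vectors that are independent over the fraction field of $B$. These exist, since $(1,F)$ and $(0,w^{m+n})$ lie in $M(j)$ for large $j$. Moreover, $-(m+n)<j_1\le j_2$.

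The space $M(j_2-1)$ lies in a line over the fraction field of $B$, and one of the two coordinate projections is injective on this line. So $M(j_2-1)$ generates a $\K[w]$-module of rank at most $\rho'$. Taking the coefficients of $w^{m+j-1}$ in $Q$ and of $w^{n+j-1}$ in $P$ embeds $M(j)/M(j-1)$ in $\K^{\rho+\rho'}$. Vectors with independent images are independent over $\K[w]$, as some maximal minor of their coordinates has a nonzero top coefficient. Therefore $\dim_\K M(j)/M(j-1)\le\rho'$ for $j<j_2$, and
\[\dim_\K M(j_2-1)\le\rho'(j_2-j_1).\]
Comparing this with \eqref{eq:lower} and dividing by $\rho'$ yields $j_1+(1-\eta)j_2\le\eta m+2$. This first implies $j_2\le3(m+n)+4$, and then
\begin{equation}\label{eq:minima}
j_1+j_2\le\eta(m+j_2)+2\le4\varepsilon(m+n)+4.
\end{equation}

\textbf{Specialising.} Choose $(Q_i,P_i)\in M(j_i)$ for $i=1,2$ with $Q_1P_2\ne Q_2P_1$. For all large $r\in\cA$, their images under $\theta_r$ are non-proportional pairs, and
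\[v\big(\theta_r(Q_i)f_r-\theta_r(P_i)\big)\ge k^r(m+n).\]
By \eqref{eq:degree}, the function $d$ of the $i$th pair is at least $-k^r(j_i+c)$ at $(k^rm,k^rn)$. Any pair fails to be proportional to at least one of these two. Lemma \ref{lem:depth}(1) now gives
\[\max(0,-j_1-c)\le k^{-r}\delta_{f_r}(k^rm,k^rn)\le\max(0,j_2+c).\]
By \eqref{eq:minima}, the proposition holds with $C=2c+4$.
\end{proof}

\subsection{Passing to the Limit}\hfill\\
Let $u$ and $f_r$ be as in Proposition \ref{prop:osc}. For $y=(m,n)\in\cQ$, let $\omega(y)$ be the oscillation of $k^{-r}\delta_{f_r}(k^ry)$ along $r\in T\N$. Take $s\in\N$ with $s+\cA\subseteq T\N$, and apply the proposition to the word $\phi^s(u)$ and the point $\lfloor k^sy\rfloor$. Since depth functions are $1$-Lipschitz,
\[k^s\omega(y)\le4\varepsilon k^s(m+n)+C+2.\]
Letting $s\to\infty$ and then $\varepsilon\to0$ shows that $\omega(y)=0$. So $k^{-r}\Supp(f_r)$ converges along $T\N$.

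If $u$ is the fixed point of $\phi$, then $f_r=f$, which proves part (1). If $u$ is the first letter of the fixed point, then $f_r$ is the truncation that defines $\mathcal J_r$. This proves part (2), as $\Delta_f(m,n)$ involves only the $s_i$ with $i<m+n$.

Finally, let $y\in\cQ\setminus\cL(f)$. For large $r\in T\N$, the point $k^ry$ lies in the window of a coprime pair, at depth at least a constant times $k^r$. Since $f\neq0$, both polynomials of this pair are then nonzero. Pass to a subsequence along which $k^{-r}(\mu,\nu,N)$ converges in $[0,\infty)^2\times[0,\infty]$. The rescaled windows tend to an open square or quadrant containing $y$. The limit of the rescaled depth functions is positive on this set and zero on its boundary, which proves part (3).\qed

\section{Proof of Theorem \ref{thm:binomial}}\label{sec:binomial}
Let $f=(1+x)^\alpha$. The hook-content formula \cite[I.3, Example 4]{Mac} for a rectangle states that
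\begin{equation}\label{eq:hook}
\det\left(\binom{\alpha}{n+i-j}\right)_{1\le i,j\le m}=\prod_{i=1}^m\prod_{j=1}^n\frac{\alpha+i-j}{i+j-1}.
\end{equation}
This is MacMahon's product for plane partitions in a box. Its divisibility by $p$ is closely tied to Han's description of syzygy gaps; see \cite{Han,Mon,LZ}. The form needed here is derived directly.

\subsection{The Support}\hfill\\
For $t\in[0,1]$, define the closed checkerboard
\[X(t)=\Z^2+\big([0,1-t]\times[0,t]\ \cup\ [1-t,1]\times[t,1]\big).\]
For $e\ge1$, let $A_e\in[0,p^e)$ be the residue of $\alpha$ modulo $p^e$. Let $t_e=A_e/p^e$ and $X_e=p^eX(t_e)$.

\begin{lemma}
One has $\Supp(f)=\N^2\cap\bigcap_{e\ge1}X_e$. Furthermore, for $y\in\cQ$,
\begin{equation}\label{eq:maxdist}
0\le\dist(y,\Supp(f))-\max_{e\ge1}\dist(y,X_e)\le1.
\end{equation}
\end{lemma}
\begin{proof}
The $p$-adic valuation of \eqref{eq:hook} is $\sum_eg_e$, where $g_e$ is the number of numerators divisible by $M=p^e$ minus the number of such denominators. The function $g_e$ has period $M$ in both $m$ and $n$. Write $A=A_e$ and $z^+=\max(z,0)$. For $0\le m,n<M$, a direct count gives
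\[g_e=\min(m,n-A)^++\min(n,m+A-M)^+-(m+n-M)^+.\]
This is positive on $(0,M-A)\times(A,M)$ and on $(M-A,M)\times(0,A)$, and is zero elsewhere. The first claim and the left inequality follow.

Call the components of the complement of $X_e$ the holes of level $e$. They are open cells of the grid formed by the lines $m\equiv0,-A_e$ and $n\equiv0,A_e$ modulo $p^e$. These lines lie in $X_e$, and the grids become finer as $e$ decreases. Since $\alpha\notin\Z$, both $A_e$ and $p^e-A_e$ tend to infinity, so $y$ lies in only finitely many holes. If there are any, take the one of highest level. Its boundary lies in every $X_e$: for higher levels by maximality, and for the others because it lies on grid lines. Finally, the integer part of a point in no hole is again in no hole. This proves the right inequality.
\end{proof}

\subsection{The Limit and its Dimension}\hfill\\
Write $\alpha=\sum a_ip^i$, so that $pt_e=a_{e-1}+t_{e-1}$. As $r\to\infty$ along $T\N$, the numbers $t_{r-s}$ converge for each $s\in\Z$ to a limit $\gamma_s$. These limits have period $T$ in $s$, and they lie in $(0,1)$ because $\alpha\notin\Z$. After relabelling the periodic digits and extending them periodically,
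\[p\gamma_s=b_s+\gamma_{s+1}.\]
For fixed $y$, the quantity $p^{-r}\dist(p^ry,X_{r-s})$ tends to $\dist(y,p^{-s}X(\gamma_s))$. It is always at most $p^{-s}$, and for large $r$ it vanishes for all $s$ below a bound depending only on $y$. So \eqref{eq:maxdist} gives
\[\cL(f)=\cQ\cap\bigcap_{s\in\Z}p^{-s}X(\gamma_s).\]
Multiplying the rectangle $[0,1-\gamma_s]\times[0,\gamma_s]$ by $p$ turns it into
\[[0,\ (p-1-b_s)+(1-\gamma_{s+1})]\times[0,\ b_s+\gamma_{s+1}].\]
The number of rectangles of $X(\gamma_{s+1})$ inside this set is
\[n_s=(p-b_s)(b_s+1)+(p-1-b_s)b_s=p+2b_s(p-1-b_s).\]
The map $(m,n)\mapsto(-n,-m)$ preserves every $X(t)$ and exchanges the two kinds of rectangle. The same count therefore holds for the other kind.

Any bounded part of $\cQ$ lies in the rectangle of $p^{-s}X(\gamma_s)$ at the origin for all sufficiently negative $s$. So, outside countably many lines, $\cL(f)$ is locally obtained by repeatedly replacing each rectangle of step $s$ by $n_s$ rectangles of step $s+1$. The rectangles of step $s$ have disjoint interiors and sides comparable to $p^{-s}$. These covers, together with the Mass Distribution Principle \cite[4.2]{Fal} for the evenly divided mass, give the dimension $T^{-1}\sum_{s=1}^T\log n_s/\log p$. This is at least $1$, so the lines do not affect it.\qed

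\section{Lemmata on the Number Walls of Quadratic Series}\label{sec:lemmata}
From now on, $p$ is odd, $D\in\F_q[x]$ is a radicand and $h=\frac12\deg D$. Square roots are chosen to have constant term $1$, and $\partial=x\,d/dx$. By Lemma \ref{lem:invariance}(2), it is enough to treat $f=\sqrt D$.

\subsection{A Description of the Fractal}\hfill\\
The windows of $\sqrt D$ are first adjusted by a bounded amount, so that the Frobenius map dilates them exactly.

\begin{definition}
A \textbf{$D$-pair} is $\pi=(U,V)=(Q\sqrt{D_1},P\sqrt{D_2})$, where $Q,P,D_1,D_2\in\F_q[x]$ have constant term $1$, $D=D_1D_2$, and $U^2$ and $V^2$ are coprime. Set
\[\mu=\tfrac12\deg U^2,\qquad\nu=\tfrac12\deg V^2,\qquad N=v(U-V)<\infty.\]
Define $d_\pi$ by the right side of \eqref{eq:four}, and let $\cV(\pi)=(\mu,N-\nu)\times(\nu,N-\mu)$. This is empty or is a square of side $\ell=N-\mu-\nu$.
\end{definition}

As $p$ is odd, $\pi^p=(U^p,V^p)$ is again a $D$-pair, and $\cV(\pi^p)=p\cV(\pi)$. A $D$-pair that is not of the form $\pi^p$ is \textbf{primitive}. For $s\in\N$, the nonempty sets $p^{-s}\cV(\pi)$ are the \textbf{squares of stage $s$}. They include the squares of stage $s-1$. Let $\cU_s$ be the complement in $\R^2$ of their union, so that the $\cU_s$ are closed and decreasing.

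\begin{lemma}\label{lem:description}
The sets $p^{-r}\Supp(f)$ converge to $\cL(f)=\cQ\cap\bigcap_s\cU_s$.
\end{lemma}
\begin{proof}
The map $\pi\mapsto(Q,PD_2)$ is a bijection onto the coprime pairs with both constant terms equal to $1$. Indeed, $D_2$ is recovered as the greatest common divisor of $D$ and the second entry. Since $Q\sqrt D-PD_2=\sqrt{D_2}\,(U-V)$, one has $|d_\pi-d_{Q,PD_2}|\le h$. A coprime pair with unequal constant terms has $v(Qf-P)=0$, and so $d_{Q,P}\le0$. Hence $\delta_f$ differs by at most $h$ from $\tilde\delta=\max(0,\sup_\pi d_\pi)$.

As $d_{\pi^p}(py)=p\,d_\pi(y)$, the bounded sequence $p^{-r}\tilde\delta(p^ry)$ is nondecreasing. Its limit is zero exactly when $y$ lies in every $\cU_r$.
\end{proof}

\subsection{The Size of a Primitive Square}\hfill\\
The following is the Wronskian argument of Mason and Stothers. It was applied in a similar way to syzygy gaps by Monsky \cite{Mon} and Teixeira \cite{Tei}.

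\begin{lemma}\label{lem:size}
A primitive $D$-pair has $\ell\le h$. If $\ell=h$, then $p$ divides neither $N$ nor $2(\nu-\mu)$.
\end{lemma}
\begin{proof}
Consider
\[\Omega=(V\partial U-U\partial V)\sqrt D=QPD\left(\frac{\partial U}{U}-\frac{\partial V}{V}\right).\]
The second expression shows that $\Omega$ is a polynomial of degree at most $\deg QPD=\mu+\nu+h$. Its coefficient in this degree is a nonzero constant times $\mu-\nu$. Writing $V-U=cx^N+\cdots$, the first expression gives $\Omega=-Ncx^N+O(x^{N+1})$.

Suppose that $\Omega=0$. The coprime polynomials $U^2$ and $V^2$ then have zero derivative, so they are $p$th powers. Their $p$th roots have the same factors of odd multiplicity as they do, so these roots have the forms $Q_0^2D_1$ and $P_0^2D_2$. This contradicts primitivity.

Hence $\Omega\ne0$ and $N\le\mu+\nu+h$. In the case of equality, $\Omega$ is a nonzero multiple of $x^N$, and the two expressions for its coefficient give the second claim.
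\end{proof}

\subsection{The Distance Between Two Squares}\hfill
\begin{lemma}\label{lem:gap}
Let $\pi\ne\tilde\pi$ be $D$-pairs with nonempty squares, and let $G=\gcd(D_1,\tilde D_1)\gcd(D_2,\tilde D_2)$, with $G(0)=1$. Then the squares are disjoint and
\[\dist(\cV(\pi),\cV(\tilde\pi))\ge\tfrac12\deg G.\]
For three distinct $D$-pairs with nonempty squares, the three mutual distances have sum at least $h$.
\end{lemma}
\begin{proof}
Both $D_1\tilde D_2$ and $\tilde D_1D_2$ are equal to $G$ times a square. So $U\tilde V-\tilde UV=H\sqrt G$ for a polynomial $H$, and $H\neq0$ because $U/V$ determines $\pi$. Moreover,
\begin{equation}\label{eq:H}
\min(N,\tilde N)\le v(H)\le\deg H\le\max(\mu+\tilde\nu,\tilde\mu+\nu)-\tfrac12\deg G.
\end{equation}
Thus one of the four numbers
\[\mu-(\tilde N-\tilde\nu),\qquad\tilde\mu-(N-\nu),\qquad\nu-(\tilde N-\tilde\mu),\qquad\tilde\nu-(N-\mu)\]
is at least $\frac12\deg G$. Each of them is the lower end of one square minus the upper end of the other in the same coordinate. This proves the first claim. Given three factorisations of $D$, each irreducible factor lies on the same side in at least two of them, and so divides one of the three polynomials $G$. This proves the second claim.
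\end{proof}

A \textbf{cell} is a closed square of side $1/2$ with vertices in $\frac12\Z^2$. The vertices of every $\cV(\pi)$ lie in $\frac12\Z^2$. Hence each cell either lies in $\cU_0$ or has its interior \textbf{covered} by a single square.

\begin{corollary}\label{cor:cell}
Some cell $E$ is contained in $\cU_0\cap[6h,\infty)^2$.
\end{corollary}
\begin{proof}
This is clear if no square meets $(6h,\infty)^2$. Otherwise, take such a square and consider the four cells at its corner furthest from the origin. The square covers one of them. By Lemma \ref{lem:gap}, at most one other square touches this corner, and it covers at most two of them.
\end{proof}

\subsection{Two Squares with a Common Side}\hfill\\
In the coordinates $(a,b)=(m+n,n-m)$, the centre of $\cV(\pi)$ is $(N,\kappa)$, where $\kappa=\nu-\mu$.

\begin{lemma}\label{lem:side}
If two $D$-pairs have squares of side $1$ with centres $(N,\kappa)$ and $(N+1,\kappa\pm1)$, then $p$ divides $N\pm\kappa+1$.
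\end{lemma}
\begin{proof}
Exchanging $U$ and $V$ changes the sign of $\kappa$, so take the plus sign. Then $N=\mu+\nu+1$ and $(\tilde\mu,\tilde\nu,\tilde N)=(\mu,\nu+1,N+1)$. By \eqref{eq:H}, $G=1$ and $U\tilde V-\tilde UV=cx^N$ with $c\ne0$. Here $U\tilde V$ and $\tilde UV$ are polynomials of degrees $N$ and $N-1$. Therefore
\[J=\tilde V\partial U-\tilde U\partial V=U\tilde V\,\frac{\partial U}{U}-\tilde UV\,\frac{\partial V}{V}\]
is a polynomial whose coefficient of $x^N$ is $\mu c$. On the other hand, $\tilde V\equiv\tilde U$ modulo $x^{N+1}$. So $U-V\equiv cx^N$ and $J\equiv\tilde U\partial(U-V)\equiv Ncx^N$ modulo $x^{N+1}$. Hence $p$ divides $2(N-\mu)=N+\kappa+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:quadratic}}\label{sec:quadratic}
The convergence, and the dependence on $D$ alone, follow from Lemmata \ref{lem:invariance}(2) and \ref{lem:description}. The cases of equality in part (1) follow from Theorem \ref{thm:binomial} and Lemma \ref{lem:invariance}(1). It remains to prove the lower bounds and part (3).

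\subsection{A Mass Distribution on the Fractal}\hfill\\
Let $\eta_s=hp^{-s}$. For $s\ge1$, a square of stage $s$ is \textbf{born} at stage $s$ if it is not of stage $s-1$. It then comes from a primitive $D$-pair, so its side is at most $\eta_s$ by Lemma \ref{lem:size}. Two measures carried by $\cU_s$ are defined:
\begin{itemize}
\item $\fa_s=\eta_s^{-2}\Leb|_{\cU_s}$, where $\Leb$ is Lebesgue measure;
\item $\fb_s$ has a mass $\ell^2/(4\eta_j^2)$ at each corner of each square born at a stage $j$ with $1\le j\le s$, where $\ell$ is the side of that square.
\end{itemize}
Since $\ell\le\eta_j$ and $\eta_s\le\eta_j$, each of these masses satisfies
\begin{equation}\label{eq:mass}
\frac{\ell^2}{4\eta_j^2}\le\frac{\min(\ell,\eta_s)^2}{4\eta_s^2}.
\end{equation}
Write $\sigma\preceq_t\sigma'$ if the mass of $\sigma$ can be transported, by distances at most $t$, to give a measure bounded above by $\sigma'$. Such relations can be added and composed, and they persist when $\sigma$ is decreased.

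\begin{lemma}\label{lem:frostman}
Let $c>0$ and suppose that $\fb_s\preceq_{2\eta_s}c\,\fa_s$ for all $s$. Then
\[\dim_H\cL(f)\ge\frac{\log\rho}{\log p},\qquad\text{where }\rho=\frac{p^2+c}{1+c}.\]
\end{lemma}
\begin{proof}
Since $\rho+(\rho-1)c=p^2$, the hypothesis applied to $(\rho-1)\fb_{s-1}$ gives the first relation in
\[\rho(\fa_{s-1}+\fb_{s-1})\ \preceq_{2\eta_{s-1}}\ p^2\fa_{s-1}+\fb_{s-1}\ \preceq_{\eta_s}\ \fa_s+\fb_s.\]
For the second, note that $p^2\fa_{s-1}-\fa_s$ is $\eta_s^{-2}\Leb$ on the squares born at stage $s$, and move the mass of each such square to its corners.

Let $\lambda_0$ be the restriction of $\fa_0$ to the cell $E$ of Corollary \ref{cor:cell}. Inductively, transporting $\lambda_{s-1}$ by at most $3\eta_{s-1}$ gives a measure $\lambda_s\le\rho^{-s}(\fa_s+\fb_s)$ of the same total mass. The total displacement after stage $s$ is at most $5\eta_s$. So the $\lambda_s$ converge weakly to a nonzero measure $\lambda$, carried by $\cQ\cap\bigcap_s\cU_s=\cL(f)$. For any open ball $B(y,\eta_s)$,
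\[\lambda(B(y,\eta_s))\le\rho^{-s}(\fa_s+\fb_s)(B(y,6\eta_s))\le(1+c)\rho^{-s}\fa_s(B(y,8\eta_s))\le256(1+c)\rho^{-s}.\]
The Mass Distribution Principle \cite[4.2]{Fal} completes the proof.
\end{proof}

\subsection{Irreducible Radicands}\hfill\\
Let $D$ be irreducible and let $\eta=\eta_s$. The hypothesis of Lemma \ref{lem:frostman} is verified with $c=1$.

For $y\in\R^2$, consider the four points of $y+\{0,\eta\}^2$. There are only two choices of $D_1$. By Lemma \ref{lem:gap}, two squares of stage $s$ with the same $D_1$ are at distance at least $\eta$. Since squares are open, at most two squares contain any of the four points. Each square contains $0$, $1$, $2$ or $4$ of them.

For a square $W$ of stage $s$, let $Z(W)$ be the set of $y$ for which $W$ contains exactly one of the four points. If $y$ lies in one set $Z(W)$, then at most $1+2$ of the points lie in squares. If $y$ lies in two such sets, then exactly two of the points do. In all cases,
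\begin{equation}\label{eq:probe}
\sum_W\mathbf 1_{Z(W)}(y)\le\sum_{z\in\{0,\eta\}^2}\mathbf 1_{\cU_s}(y+z).
\end{equation}
If $W$ has side $\ell$, then $Z(W)$ consists of four squares of side $\min(\ell,\eta)$, one within distance $\eta$ of each corner of $W$. Spread each corner mass evenly over the corresponding square. By \eqref{eq:mass} and \eqref{eq:probe},
\[\fb_s\ \preceq_\eta\ \frac1{4\eta^2}\sum_W\Leb|_{Z(W)}\ \le\ \frac1{4\eta^2}\sum_{z\in\{0,\eta\}^2}\Leb|_{\cU_s-z}\ \preceq_\eta\ \fa_s.\]
Lemma \ref{lem:frostman} now gives $\dim_H\cL(f)\ge d_p$.

\subsection{Arbitrary Radicands}\hfill\\
Again let $\eta=\eta_s$. The hypothesis of Lemma \ref{lem:frostman} is now verified with $c=4$.

Let $W$ be a square of stage $s$ and side $\ell$, let $L=\min(\ell,\eta)$, and fix a corner of $W$. For $0<t<L$, take the line of slope $\pm1$ that cuts off this corner and meets $W$ in a segment of length $t$. Let $g_-,g_+\in[0,\infty]$ be the distances along the line from the ends of this segment to the next squares of stage $s$. If both are finite, then the three squares have mutual distances at most $g_-$, $g_+$ and $g_-+t+g_+$. So Lemma \ref{lem:gap} gives
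\[g_-+g_+\ge\frac{\eta-t}2.\]
Prolong the segment at its two ends by open segments of lengths $\frac12\min(g_\pm,\eta)$. These have total length at least $(\eta-t)/4$. Call their union over all $t$ the \textbf{collar} of the corner. It lies in $\cU_s$, is within $2\eta$ of the corner, and has area at least
\[\int_0^L\frac{\eta-t}4\,dt\ge\frac{L^2}8.\]
By \eqref{eq:mass}, spreading the corner mass evenly over the collar gives a density of at most $2\eta^{-2}$. Collars built from lines of the same slope are disjoint, because each uses at most half of any gap. There are two slopes, so $\fb_s\preceq_{2\eta}4\fa_s$. Lemma \ref{lem:frostman} gives part (2).

\subsection{Radicands of Degree Two}\hfill\\
Let $\deg D=2$, so that $h=1$ and both $\ell$ and $\kappa$ are integers. By Lemma \ref{lem:size}, every nonempty square of a primitive $D$-pair has side $1$, and its centre $(N,\kappa)$ has both coordinates prime to $p$.

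\textbf{Claim.} If a cell $E'$ lies in $\cU_0$, then at least $(p^2+1)/2$ of the $p^2$ cells in $pE'$ lie in $\cU_0$.

Only squares of primitive $D$-pairs meet $pE'$, and their centres lie in $pE'$. Such a square covers four cells of $pE'$ if its centre is an interior point, and at most two otherwise. In the coordinates $(a,b)$, the set $pE'$ is bounded by consecutive lines of the form $a\pm b\in p\Z$.

No two of these centres differ by at most $1$ in both coordinates. Indeed, a difference of $(\pm1,0)$ or $(0,\pm1)$ would make the squares overlap. A difference of $(\pm1,\pm1)$ would, by Lemma \ref{lem:side}, place the centres strictly on opposite sides of a line $a\pm b\in p\Z$.

These properties are preserved by translations in $p\Z^2$ and by exchanging $a$ and $b$. So assume that
\[pE'=\{(a,b):|b|\le a\le p-|b|\}.\]
No centre has $\kappa=0$. For odd $j$ with $0<j<p/2$, consider the centres with $\kappa\in\{j,j+1\}$. Their coordinates $N$ lie in $[j,p-j]$ and differ pairwise by at least $2$. Hence the intervals $[N-1,N+1]\cap[j,p-j]$ have disjoint interiors. A centre with $N\in\{j,p-j\}$ lies on the boundary of $pE'$. So each square covers at most twice as many cells as the length of its interval, and together these squares cover at most $2(p-2j)$ cells. The same holds for negative $\kappa$. The total number of covered cells is therefore at most
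\[4\sum_{\substack{0<j<p/2\\ j\text{ odd}}}(p-2j)=\frac{p^2-1}2,\]
which proves the claim.

Start from the cell $E$ of Corollary \ref{cor:cell} and apply the claim repeatedly, keeping exactly $(p^2+1)/2$ cells each time. As $\cU_s=p^{-s}\cU_0$, this gives nested subsets of $\cQ\cap\cU_s$, made of $((p^2+1)/2)^s$ closed squares of side $p^{-s}/2$. The Mass Distribution Principle gives $\dim_H\cL(f)\ge d_p$, which completes part (1).

\subsection{A Fractal with Nonempty Interior}\hfill\\
Let $c_1,c_2\in\F_p\setminus\{0\}$. By Hensel's lemma, the polynomial
\[Y^2-(1+c_1x^2)Y+c_2x^3\]
has roots $\xi,\bar\xi\in\F_p[[x]]$ with $\xi(0)=1$. Their product and sum give $v(\bar\xi)=3$ and $v(\xi-1)=2$. If $\xi$ were rational, it would be a polynomial dividing $x^3$, and so equal to $1$. Hence $\xi$ and $\bar\xi$ are conjugate quadratic irrationals. In this subsection, let $f=\xi-\bar\xi$. For $M=p^s$, define the conjugate elements
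\[\zeta=f\,(2\xi^M-1),\qquad\bar\zeta=f\,(1-2\bar\xi^M).\]
They are integral over $\F_p[x]$, with $v(\zeta-f)=2M$ and $v(\bar\zeta-f)=3M$. In particular they are distinct, and so irrational. Extend $\deg$ to $\F_p(x,f)$ through a place at infinity. Then $\xi$ and $\bar\xi$ have degrees $2$ and $1$ in some order, so $\zeta$ and $\bar\zeta$ have degrees $2M+2$ and $M+2$ in some order.

Suppose that $2M\le m+n\le3M$ and $M\le n-m\le2M$. Take any pair $(Q,P)$, and let $e_1,e_2$ be the two minima in \eqref{eq:d}. The product $R=(Q\zeta-P)(Q\bar\zeta-P)$ is a nonzero polynomial, and
\begin{align*}
v(R)&\ge(2M+e_2)+(m+n+e_2),\\
\deg R&\le(m+2M+2-e_1)+(n+2-e_1).
\end{align*}
Hence $e_1+e_2\le2$, and so $\delta_f(m,n)\le2$. Letting $s\to\infty$ shows that $\cL(f)$ contains the region
\[2\le m+n\le3,\qquad1\le n-m\le2.\]
Finally, for $p\ge5$, the choice $(c_1,c_2)=(3,4)$ gives
\[f^2=(1+3x^2)^2-16x^3=(1-x)^2(1+2x+9x^2).\]
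This proves part (3), and with it Theorem \ref{thm:quadratic}.\qed

\end{document}
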